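\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\sQ{\mathsf Q}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{Id}}
\def\Sym{\mathrm{Sym}}
\def\lmax{\lambda_{\max}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

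\title{Extreme Eigenvalues of Random Multi-leg Matrix Tensors beyond Asymptotic Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study polynomials in Gaussian tensors or Haar unitary matrices with arbitrary, possibly entangled, deterministic coefficients. When the random matrices have size $n$ and the coefficients have size $n^2$ or more, the free model can give the wrong norm. We prove a replacement for strong asymptotic freeness that holds in every polynomial range of dimensions. In dimension at most $n^K$, the largest eigenvalue is attained up to any prescribed error by a test vector that is a polynomial of degree $O(K)$ in the random entries, uniformly in $n$ and in the coefficients. The moment method requires degree of order $K\log n$. Norms and spectra are therefore determined, to any accuracy, by finitely many multi-leg partial traces of the coefficients. The linear dependence on $K$ is optimal, and no bounded degree suffices in any superpolynomial range. The proof combines a monogamy estimate for entanglement with analytic continuation of the Ornstein--Uhlenbeck semigroup.
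\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} Primary 60B20; Secondary 15A60, 15B52, 46L54, 47A30.

\section{Introduction}

Let $U$ be a Haar unitary matrix of size $n_1$, and let $A_1,\ldots,A_s\in M_{n_1}(\bC)\otimes M_{n_2}(\bC)$ be deterministic contractions. A noncommutative polynomial $P$ defines the random matrix
\begin{equation}\label{eq-model}
Y=P(U\otimes I_{n_2},\,U^*\otimes I_{n_2},\,A_1,\ldots,A_s,A_1^*,\ldots,A_s^*).
\end{equation}
The Weingarten formula \cite{CS} expresses every moment of $Y$ through multi-leg partial traces of the $A_i$. For $n_2=1$, strong asymptotic freeness \cite{HT,Male,CM} identifies $\|Y\|$ with the norm of the operator obtained by replacing $U$ with a free Haar unitary.

Collins and Yuan \cite{CY} bounded the multi-leg partial traces in operator norm. For Ginibre matrices, they deduced that expected words in arbitrary coefficients agree with their free counterparts up to $O(n_2/n_1)$, when $n_2<n_1$ are powers of a common integer. They left open both strong convergence and the critical regime $n_2=n_1$. In that regime the free model fails. If $G$ is a GUE matrix and $\Sigma$ is the flip, then
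\begin{equation}\label{eq-flip}
G\otimes I+\Sigma(G\otimes I)\Sigma
\end{equation}
has norm $4+o(1)$, while its free counterpart has norm at most $2\sqrt2+o(1)$; see Section~\ref{sec:application}.

This paper determines what governs the norm at and beyond the critical regime. The question arises in three settings.
\begin{enumerate}
\item \textbf{Operator algebras.} Hayes' model for the Peterson--Thom conjecture \cite{Hayes} has the form \eqref{eq-model}, with several independent unitaries, $n_2=n_1$, and the flip as a coefficient. The known theorems in this range \cite{BelCap,BC,CGV} use the tensor product structure of the model.
\item \textbf{Tensor free probability.} Limits of moments of random tensors are described by tensor cumulants \cite{CGL,NP}. One would like a norm version of this theory, valid for general deterministic tensors.
\item \textbf{Matrix concentration.} The sharp general inequalities of \cite{BBvH,BKNPW} compare a Gaussian matrix with its free model. They cannot give the norm of a matrix that is far from that model.
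\end{enumerate}

Our answer is a variational formula. For a self-adjoint $D\times D$ matrix $Y$ depending polynomially on Gaussian or Haar random entries, put
\begin{equation}\label{eq-ritz}
\lambda_p(Y)=\max\bigl\{\bE\langle\psi,Y\psi\rangle:\ \bE\|\psi\|^2=1,\ \deg\psi\le p\bigr\}.
\end{equation}
Here $\psi$ ranges over the $\bC^D$-valued polynomials in the real and imaginary parts of the entries. This is a deterministic eigenvalue problem involving only moments of order at most $2p+\deg Y$. The moment method recovers the largest eigenvalue from $\lambda_p(Y)$ when $p\gg\log D$. We show that $\log D$ can be replaced by $\log D/\log n$.

\begin{theorem*}[cf. Theorems~\ref{Thm-Gauss} and~\ref{Thm-Haar}]
Let $Y$ be a self-adjoint polynomial in Gaussian tensors, or in Haar unitary matrices, with legs of dimension $n$ and arbitrary contractions as coefficients. Suppose that its degree and the sum of the moduli of its scalar coefficients are bounded, and that its size is at most $n^K$. For every $\eps>0$ there is a constant $C$, depending only on $\eps$ and these two bounds, such that for every fixed $p\ge CK$,
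\[
\lambda_p(Y)-o(1)\le\bE\lmax(Y)\le\lambda_p(Y)+\eps+o(1)\qquad(n\to\infty).
\]
The errors are uniform in the coefficients, and $\lmax(Y)$ concentrates exponentially around its mean.
\end{theorem*}

No freeness, invariance or convergence of the coefficients is assumed. In terms of the coefficients, the result reads as follows.

\begin{theorem*}[cf. Corollary~\ref{Coro-traces}]
Fix a number of legs, a self-adjoint polynomial in deterministic tensors and local Haar unitaries, and $\eps>0$. There is a single finite matrix of multi-leg partial traces of the deterministic tensors whose largest eigenvalue is within $\eps$ of that of the polynomial, with overwhelming probability, whatever the deterministic contractions are.
\end{theorem*}

Thus strong convergence of the partial traces implies convergence of the norms of the random model. This is a tensor counterpart of the theorems of Male and Collins--Male \cite{Male,CM}. Proposition~\ref{Prop-sharp} shows that the order $p\asymp K$ and the polynomial range of dimensions are both optimal.

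The proof borrows three ideas. The representation of Gaussian matrices on Fock space is used for norm bounds by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. Our basic estimate, Lemma~\ref{Lem-support}, is a variant of the backward-edge bound of \cite{CY}. The link between bounded chaos projections and analytic semigroups comes from Pisier's work on $K$-convexity \cite{Pisier}. Section~\ref{sec:application} discusses further related work.

\subsection*{Organization of the paper}
Section~\ref{sec:notation} sets up the notation, and Section~\ref{sec:results} states the results. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:monogamy} proves the monogamy estimate, and Section~\ref{sec:chaos} deduces an upper bound for each Wiener chaos. Sections~\ref{sec:proof-Gauss} and~\ref{sec:proof-Haar} prove the Gaussian and Haar theorems. The corollaries are proved in Section~\ref{sec:proof-coro}. Section~\ref{sec:application} returns to the critical regime and proves optimality.

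\section{Tensor notation}\label{sec:notation}

\subsection{Flattenings and tensor polynomials}

Fix integers $r\ge1$ and $k_1,\ldots,k_r\ge1$, and set
\[
E=\bigoplus_{\nu=1}^r(\bR^n)^{\otimes k_\nu},\qquad\cE=E\otimes\bC.
\]
Let $(e_a)$ be the standard basis of $E$ and let $g=\sum_ag_ae_a$ be a standard Gaussian vector. Thus $g$ consists of $r$ independent Gaussian tensors.

For $\nu\in[r]$ and $I\subseteq[k_\nu]$, the \emph{flattening} $F=F_{\nu,I}$ sends $x=(x_1,\ldots,x_r)\in E$ to the matrix
\[
F(x):(\bC^n)^{\otimes I}\to(\bC^n)^{\otimes I^c},\qquad
F(x)_{i_{I^c};\,i_I}=n^{-\max(|I|,|I^c|)/2}\,x_\nu(i_1,\ldots,i_{k_\nu}).
\]
Its adjoint is the flattening $F_{\nu,I^c}(x)$. We write $|x|=\max_F\|F(x)\|$, so that $|x|\le n^{-1/2}\|x\|_2$.

\begin{definition}\label{def-class}
A \emph{word} of degree $j$ is a matrix-valued function
\begin{equation}\label{eq-word}
W(x)=C_0\,(F_1(x)\otimes I_{m_1})\,C_1\cdots(F_j(x)\otimes I_{m_j})\,C_j,
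\end{equation}
where the $F_i$ are flattenings, the $m_i$ are arbitrary, and the $C_i$ are contractions of compatible sizes. For $K,\ell\in\bN$ and $R>0$, let $\cW_n(K,\ell,R)$ be the set of finite sums $Y=\sum_\alpha c_\alpha W_\alpha$ of words of degree at most $\ell$, with $\sum_\alpha|c_\alpha|\le R$, whose values have at most $n^K$ rows and $n^K$ columns.

The class $\cW_n^{\mathrm H}(K,\ell,R)$ is defined in the same way, with the flattenings replaced by the letters $U_\nu,U_\nu^*,\overline{U_\nu},U_\nu^{\mathsf T}$. Here $U=(U_1,\ldots,U_r)$ is a tuple of independent Haar unitaries of sizes $n^{k_1},\ldots,n^{k_r}$.
\end{definition}

Only the outer dimensions are restricted. A complex Ginibre or GUE matrix on $j$ legs is a combination of flattenings of two tensors of order $2j$. So are its transpose, its partial transposes and its realignments. Permutations of legs can be absorbed in the $C_i$. A normalized partial trace of a word $W$ is again a word, being a compression of $W\otimes I$ by a maximally entangled unit vector.

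The classes are stable under adjoints, and under sums and products with the obvious changes of $\ell$ and $R$. They are also stable under freezing part of the variable. If $Y\in\cW_n(K,\ell,R)$, $x'\in E$ and $0\le\theta\le1$, then expanding every letter shows that
\begin{equation}\label{eq-freeze}
\bigl(x\mapsto Y(x'+\theta x)\bigr)\in\cW_n\bigl(K,\ell,R(1+|x'|)^\ell\bigr).
\end{equation}

Throughout, $n\to\infty$ with $r$, the $k_\nu$, $K$, $\ell$, $R$ and all accuracy and degree parameters fixed. \emph{Every $o(1)$ and $O(1)$ is uniform over the class under consideration.} We often write $1$ for an identity operator and omit identity tensor factors.

\subsection{Test vectors of bounded degree}

Let $Y$ be a $D\times D'$ matrix polynomial. It acts by multiplication on vector-valued polynomials, which carry the norm $\|\psi\|_2=(\bE\|\psi\|^2)^{1/2}$. Let $Y^{[p]}$ be the compression of this operator to polynomials of degree at most $p$. If $Y$ is self-adjoint, then \eqref{eq-ritz} says that $\lambda_p(Y)=\lmax(Y^{[p]})$. We also put
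\[
\|Y\|_{L^2}=\bigl(\bE\|Y(g)\|^2\bigr)^{1/2},
\]
where the inner norm is the operator norm.

Suppose that $\deg Y\le\ell$ and $h\ell\le p$, with $h\ge1$. Write $\bE\Tr(Y^*Y)^h$ as the sum, over a basis of constant vectors $e$, of $\|\cdots Y^*Ye\|_2^2$, with $h$ factors. All intermediate vectors have degree at most $p$. This gives the usual moment bound
\begin{equation}\label{eq-moment}
\|Y\|_{L^2}\le\bigl(\bE\Tr(Y^*Y)^h\bigr)^{1/2h}\le(D')^{1/2h}\,\|Y^{[p]}\|.
\end{equation}

\subsection{Wiener chaos and particles}\label{sec:fock}

We recall some standard facts \cite{Janson}. For a multi-index $\ba=(a_1,\ldots,a_m)$, let $\wick{g_\ba}$ be the Wick product of $g_{a_1},\ldots,g_{a_m}$. The map $\psi\mapsto(m!)^{-1/2}\sum_\ba\psi_\ba\wick{g_\ba}$ identifies $\Sym^m\cE\subseteq\cE^{\otimes m}$ isometrically with the $m$-th Wiener chaos. We call the $m$ copies of $\cE$ \emph{particles}. Multiplication by $g_a$ is $c_a+c_a^*$, where $c_a\psi=\sqrt m\,(e_a^*\otimes1)\psi$ on $\Sym^m\cE$.

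The component of $Y$ in the $d$-th chaos is
\[
\sQ_d[Y]=\frac1{d!}\sum_{|\ba|=d}B_\ba\wick{g_\ba},\qquad B_\ba=\bE\,\partial_\ba Y(g).
\]
For $i+j=d$, define
\begin{equation}\label{eq-kernel}
Y_{ij}=\frac1{\sqrt{i!\,j!}}\sum_{|\ba|=i,\ |\bb|=j}B_{\ba\bb}\otimes e_\ba e_\bb^*:\ \bC^{D'}\otimes\cE^{\otimes j}\to\bC^D\otimes\cE^{\otimes i}.
\end{equation}
This operator is unchanged by permuting the particles on either side. Normal ordering gives $\sQ_d[Y]=\sum_{i+j=d}\widetilde Y_{ij}$, where $\widetilde Y_{ij}=(i!j!)^{-1}\sum B_{\ba\bb}\otimes c_\ba^*c_\bb$. The operator $\widetilde Y_{ij}$ maps the $m$-th chaos to the $m'$-th chaos, with $m'=m-j+i$, and for $\psi,\phi$ in these chaoses,
\begin{equation}\label{eq-normal}
\langle\phi,\widetilde Y_{ij}\psi\rangle=\binom{m'}i^{1/2}\binom mj^{1/2}\bigl\langle\phi,(Y_{ij}\otimes1)\psi\bigr\rangle.
\end{equation}

Finally, let $T_zY=\sum_dz^d\sQ_d[Y]$ for $z\in\bC$. Mehler's formula states that if $g,\hat g$ are jointly Gaussian standard vectors with covariance $\rho I$, then $T_\rho Y(g)=\bE[Y(\hat g)\mid g]$.

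\section{Main results}\label{sec:results}

\subsection{Gaussian tensors}

\begin{theorem}\label{Thm-Gauss}
There is an absolute constant $C_0$ with the following property. Let $K,\ell\in\bN$, $R>0$, $0<\eps\le1$, and fix an integer $p\ge C_0K(\ell/\eps)^{46}$. Then, uniformly over self-adjoint $Y\in\cW_n(K,\ell,R)$,
\[
\lambda_p(Y)-o(1)\le\bE\lmax(Y(g))\le\lambda_p(Y)+\eps\,\bE\|Y(g)\|+o(1).
\]
\end{theorem}

The degree $p$ does not depend on $R$, on the number of tensors, or on their orders. We have not optimized the exponent $46$.

\subsection{Haar unitary matrices}

\begin{theorem}\label{Thm-Haar}
Let $\ell\in\bN$ and $R,\eps>0$. There is a constant $C=C(\ell,R,\eps)$ such that for every $K\in\bN$ and every fixed $p\ge CK$, uniformly over self-adjoint $Y\in\cW_n^{\mathrm H}(K,\ell,R)$,
\[
\lambda_p(Y)-o(1)\le\bE\lmax(Y(U))\le\lambda_p(Y)+\eps+o(1).
\]
\end{theorem}

The test vectors in this statement are polynomials in the entries of the $U_\nu$ and $\overline{U_\nu}$. Both theorems extend to norms and to the whole spectrum.

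\begin{corollary}\label{Coro-spectrum}
Fix $K,\ell,R$, a number $\eps>0$ and a compact interval $\mathcal I$. There are $p\in\bN$ and $c>0$ such that, for all large $n$ and every $Y$ in $\cW_n(K,\ell,R)$ or $\cW_n^{\mathrm H}(K,\ell,R)$, the following hold with probability at least $1-e^{-cn}$. First,
\[
\bigl|\,\|Y\|-\|Y^{[p]}\|\,\bigr|\le\eps.
\]
Second, if $Y$ is self-adjoint, then
\[
\sup_{t\in\mathcal I}\ \Bigl|\operatorname{dist}(t,\operatorname{sp}Y)-\min_{\|\psi\|_2=1,\ \deg\psi\le p}\|(Y-t)\psi\|_2\Bigr|\le\eps.
\]
\end{corollary}

\subsection{Reduction to finitely many partial traces}

Let $A=(A_1,\ldots,A_s)$ be contractions in $M_n(\bC)^{\otimes K}$. A \emph{diagram} in $A$ is an operator between tensor powers of $\bC^n$ built by composition and tensor product from the following pieces: the $A_i$ and $A_i^*$, the identity of $\bC^n$, the flip, the vector $\sum_ie_i\otimes e_i$, and its adjoint. Diagrams are the multi-leg partial traces of \cite{CY}, except that any two vertices may be joined and any open vertex may serve as a row or a column index.

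A \emph{diagram matrix} $\mathcal D_n(A)$ is a finite block matrix whose blocks are linear combinations of diagrams with coefficients in $\bC[n^{-1/2}]$. Its formal expression does not depend on $n$ or $A$.

\begin{corollary}\label{Coro-traces}
Let $P$ be a self-adjoint noncommutative polynomial in the $A_i$, in independent Haar unitaries acting on prescribed subsets of the $K$ legs, and in their adjoints. For every $\eps>0$ there are a self-adjoint diagram matrix $\mathcal D_n$ and $c>0$ such that, for all large $n$ and all tuples $A$ of contractions,
\[
\bP\bigl(|\lmax(P)-\lmax(\mathcal D_n(A))|>\eps\bigr)\le e^{-cn}.
\]
Consequently, let $A^{(n)}$ be a sequence of such tuples for which $\lmax(\mathcal D_n(A^{(n)}))$ has a limit in $[-\infty,\infty]$ for every self-adjoint diagram matrix. Then the norm of every polynomial in $A^{(n)}$, the unitaries and their adjoints converges almost surely, to a constant determined by these limits. The same statements hold for Ginibre matrices.
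\end{corollary}

\paragraph{Proof strategy.}
By \eqref{eq-moment}, it is enough to consider vectors with about $\log^2n$ particles. The difficulty lies in the binomial factors of \eqref{eq-normal}, which count the sets of particles that $Y$ might absorb. A particle can only be absorbed if one of its legs is almost maximally entangled with the matrix indices, and a space of dimension $n^K$ supports at most $K$ such legs at once. We use this to replace the binomial factors by $36^K2^j$.

The resulting inequality, Proposition~\ref{Prop-chaos}, loses large constants. However, it is uniform in the coefficients, so it still holds after part of the Gaussian vector is frozen. It therefore bounds $T_z$ on complex discs centered along the whole interval $[0,1)$. Now apply $T_z$ to a spectral cutoff of $Y$ that vanishes approximately below $\lambda_p(Y)$. The result is small near $z=0$, and by analytic continuation it stays small near $z=1$. This is incompatible with the presence of an eigenvalue well above $\lambda_p(Y)$.

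\section{Lower bound}\label{sec:lower}

We use three standard estimates. The first is the bound on the norm of a Gaussian matrix \cite{DS}, which gives
\begin{equation}\label{eq-good}
\bP(|g|>2+t)\le O(1)\,e^{-nt^2/2}\qquad(t\ge0).
\end{equation}
In particular, all moments of $|g|$ are bounded, and $\|Y(g)\|\le R(1+|g|)^\ell$ on $\cW_n(K,\ell,R)$. The second is hypercontractivity \cite{Janson}: for a vector-valued Gaussian polynomial of degree at most $p$,
\begin{equation}\label{eq-hyper}
(\bE\|\psi\|^4)^{1/2}\le3^p\,\bE\|\psi\|^2.
\end{equation}
The third is concentration of measure. An $L$-Lipschitz function $f$ of $g$ satisfies $\bP(|f-\bE f|>t)\le2e^{-t^2/2L^2}$. On a product of unitary groups of sizes at least $n$, with the Hilbert--Schmidt metric, the corresponding bound is $2e^{-cnt^2/L^2}$ for an absolute constant $c>0$ \cite{MM}.

\begin{lemma}\label{Lem-lower}
Let $Y$ belong to $\cW_n(K,\ell,R)$ or $\cW_n^{\mathrm H}(K,\ell,R)$. Let $f=\|Y\|$, or $f=\lmax(Y)$ if $Y$ is self-adjoint. Then $\operatorname{Var}f=O(1/n)$, and for each $t>0$ there is $c>0$ such that $\bP(|f-\bE f|>t)\le e^{-cn}$ for large $n$. For every fixed $p$,
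\[
\|Y^{[p]}\|\le\bE\|Y\|+o(1),\qquad\text{and}\qquad\lambda_p(Y)\le\bE\lmax(Y)+o(1)\quad\text{if }Y=Y^*.
\]
\end{lemma}

\begin{proof}
In the Gaussian case, $f$ is bounded and $O(n^{-1/2})$-Lipschitz on $\{|x|\le3\}$. Extend this restriction to a function $\tilde f$ on $E$ with the same two bounds. By \eqref{eq-good}, both $\bP(f\ne\tilde f)$ and $\bE(f-\tilde f)^2$ are exponentially small. Concentration for $\tilde f$ gives the first assertions. For unit test vectors $\phi,\psi$ of degree at most $p$, \eqref{eq-hyper} gives
\[
\bE\bigl[|f-\bE f|\,\|\phi\|\,\|\psi\|\bigr]\le3^p(\operatorname{Var}f)^{1/2}=o(1),
\]
which implies the last two inequalities.

In the Haar case, $f$ is $R\ell$-Lipschitz and bounded by $R$, so concentration applies directly. The scalar polynomials of degree at most $p$ form a translation-invariant space of dimension $n^{O(1)}$. Its reproducing kernel is constant on the diagonal and equal to this dimension. Hence a unit test vector satisfies $\|\psi(U)\|^2\le n^{O(1)}$ everywhere. For every $t>0$ we obtain
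\[
\bE\bigl[|f-\bE f|\,\|\phi\|\,\|\psi\|\bigr]\le t+n^{O(1)}e^{-cn},
\]
and the conclusion follows.
\end{proof}

This proves the lower bounds in Theorems~\ref{Thm-Gauss} and~\ref{Thm-Haar}. It also shows that $\|Y\|_{L^2}=\bE\|Y(g)\|+o(1)$.

\section{Upper bound for the number of absorbable sets}\label{sec:monogamy}

\subsection{Products involving many registers}

Let $\cK$ be a Hilbert space of dimension $D$, and let $(\mathcal H_u)$ be a finite family of finite-dimensional Hilbert spaces, called \emph{registers}. Suppose that $H_u$ acts on $\cK\otimes\mathcal H_u$ and satisfies
\begin{equation}\label{eq-H}
0\le H_u\le1,\qquad\Tr_uH_u\le n^{-1},
\end{equation}
where $\Tr_u$ is the unnormalized partial trace over $\mathcal H_u$. The basic example is the projection onto a maximally entangled state of dimension $n$. We regard all $H_u$ as operators on $\cK\otimes\bigotimes_u\mathcal H_u$.

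\begin{lemma}\label{Lem-support}
Expand a product $(1-H_{u_s})\cdots(1-H_{u_1})$ into $2^s$ signed monomials. For a set $\cT$ of registers, let $\Delta_\cT$ be the sum of the signed monomials whose set of letters is exactly $\{H_u:u\in\cT\}$. Then
\[
\|\Delta_\cT\|\le D\,(s^2/n)^{|\cT|}.
\]
\end{lemma}

\begin{proof}
Read products from right to left. For each $u\in\cT$, fix the first and the last position at which a monomial uses $H_u$. There are at most $s^{2|\cT|}$ choices. Summing over all remaining choices restores a factor $1-H_u$ at each position with label $u$ strictly between these two. The result is, up to sign, a product $W$ of contractions, each acting on $\cK$ and one register of $\cT$. Splitting $H_u=H_u^{1/2}H_u^{1/2}$, we may assume that the first and the last factor acting on $u$ are two distinct copies of $H_u^{1/2}$. It suffices to show that $\|W\|\le Dn^{-|\cT|}$.

Let $(f_a)$ be an orthonormal basis of $\mathcal H_u$, and let $\mathcal H_u'$ be a copy of $\mathcal H_u$ with basis $(f_a')$. Put
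\[
h_{u,a}=H_u^{1/2}(1_\cK\otimes f_a),\qquad
h_u=\sum_ah_{u,a}\otimes f_a':\ \cK\to\cK\otimes\mathcal H_u\otimes\mathcal H_u'.
\]
Then $h_u^*h_u=\Tr_uH_u$, so $\|h_u\|\le n^{-1/2}$.

Write $W=\sum_{\ba,\bb}W_{\bb\ba}\otimes f_\bb f_\ba^*$ with $W_{\bb\ba}\in B(\cK)$. The block $W_{\bb\ba}$ is obtained from the product $W$ by replacing the first factor on each $u$ with $h_{u,a_u}$ and the last one with $h_{u,b_u}^*$. Hence the partial transpose $W^\Gamma=\sum W_{\bb\ba}\otimes f_\ba f_\bb^*$ is obtained by replacing these factors with $h_u$ and $h_u^*$. In this product, $h_u$ creates an output copy of $\mathcal H_u'$ and $h_u^*$ consumes a separate input copy; no other factor acts on either copy. Therefore $\|W^\Gamma\|\le n^{-|\cT|}$.

Finally, $W$ is the full transpose of the partial transpose of $W^\Gamma$ on $\cK$. Transposition on $M_D(\bC)$ has completely bounded norm $D$, so $\|W\|\le D\|W^\Gamma\|$.
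\end{proof}

\subsection{Absorption chains}

For a flattening $F=F_{\nu,I}$, define
\[
V_F=\sum_aF(e_a)\otimes e_a^*:\ (\bC^n)^{\otimes I}\otimes\cE\to(\bC^n)^{\otimes I^c}.
\]
Put $\mu=\max(|I|,|I^c|)$. Let $\Phi_I$ be the projection onto the maximally entangled state between the input legs $(\bC^n)^{\otimes I}$ and the legs $I$ of the particle. Then $V_F$ vanishes off the $\nu$-th summand of $\cE$, and on that summand,
\begin{equation}\label{eq-VF}
V_F^*V_F=n^{|I|-\mu}\,\Phi_I\otimes1,\qquad\Tr_\cE(V_F^*V_F)=n^{|I^c|-\mu}\le1.
\end{equation}
In particular $V_F$ is a contraction. Applied to the adjoint flattening, this shows that the column $\sum_aF(e_a)\otimes e_a$ is also a contraction.

To give every particle the same legs, let $k=k_1+\cdots+k_r$ and write $\bC^{n+1}=\bC e_0\oplus\bC^n$. Embed $\cE$ isometrically in $\widehat\cE=(\bC^{n+1})^{\otimes k}$ by placing the $\nu$-th summand in the $\nu$-th block of $k_\nu$ factors, with $e_0$ in all other factors. We extend operators by zero. The $k$ factors of $\widehat\cE$ are the registers of the particle.

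An \emph{absorption chain} of length $j$ is an operator on $\bC^D\otimes\widehat\cE^{\otimes j}$ of the form
\[
V=C_j(V_{F_j}\otimes1)C_{j-1}\cdots C_1(V_{F_1}\otimes1)C_0.
\]
Here $V_{F_i}$ absorbs particle $t_i$, where $t_1,\ldots,t_j$ is an ordering of $[j]$. The $C_i$ are contractions between finite-dimensional spaces of arbitrary sizes, and they do not act on the particles that remain to be absorbed.

\begin{lemma}\label{Lem-chain}
An absorption chain satisfies $\Tr V^*V\le D$. For each $i\in[j]$, either $V^*V\le n^{-1}$, or $V^*V\le H$ for an operator $H$ acting only on $\bC^D$, the particles $t_1,\ldots,t_{i-1}$, and one register $u$ of $t_i$, with $0\le H\le1$ and $\Tr_uH\le n^{-1}$.
\end{lemma}

\begin{proof}
The trace bound follows from \eqref{eq-VF} by tracing out $t_j,\ldots,t_1$ in turn. Let $V'$ be the part of the chain preceding $V_{F_i}$. Then $V^*V\le V'^*(V_{F_i}^*V_{F_i}\otimes1)V'$. If $F_i=F_{\nu,I}$ with $|I|<|I^c|$, this is at most $n^{-1}$. Otherwise $I$ is nonempty. For $u\in I$ we have $\Phi_I\le\Phi_{\{u\}}$ and $\Tr_u\Phi_{\{u\}}=n^{-1}$. Take $H=V'^*(\Phi_{\{u\}}\otimes1)V'$.
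\end{proof}

\subsection{The counting estimate}

Set $M=\lceil\log^2n\rceil$. Suppose that $\Pi$ is an operator on $\bC^D\otimes\widehat\cE^{\otimes j}$ that commutes with permutations of the particles. For $S\subseteq[m]$ with $|S|=j$, let $\Pi_S$ be its copy acting on $\bC^D$ and the particles of $S$, inside $\bC^D\otimes\widehat\cE^{\otimes m}$.

\begin{proposition}\label{Prop-count}
Fix $j$ and $K$, and let $D\le n^K$, $j\le m\le M$ and $1\le\Lambda\le M^{O(1)}$. Let $\Theta$ be an average of operators $V^*V$ over absorption chains of length $j$. If $\Pi$ is a projection commuting with permutations of the particles and $\Pi\le\Lambda\Theta$, then
\[
\Bigl\|\sum_{S\subseteq[m],\ |S|=j}\Pi_S\Bigr\|\le36^K\,2^j+o(1),
\]
uniformly in these data.
\end{proposition}

\begin{proof}
Assume $j\ge1$, the case $j=0$ being trivial. The letters $S,S'$ denote $j$-subsets of $[m]$; there are at most $M^j$ of them. Let $\cK_S$ be the range of $\Pi$ inside the tensor product of $\bC^D$ with the particles of $S$. By Lemma~\ref{Lem-chain},
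\begin{equation}\label{eq-dim}
\dim\cK_S=\Tr\,\Pi\le\Lambda n^K.
\end{equation}

\medskip\noindent\textbf{Step 1: tests for the particles outside $S$.}
Fix $S$. For $S'\ne S$, place a chain $V$ occurring in $\Theta$ on the particles of $S'$. Apply Lemma~\ref{Lem-chain} at the first particle absorbed by $V$ that is not in $S$. All earlier particles belong to $S$. Hence either $V^*V\le n^{-1}$, or $V^*V$ is dominated by an operator acting on $\bC^D$, the particles of $S$, and one register $u$ of a particle in $S'\setminus S$.

Compress these dominating operators to $\cK_S$, average them over $V$ and over a uniformly chosen $S'\ne S$, and group them according to $u$. We obtain an operator $H_{S,u}$ on $\cK_S\otimes\bC^{n+1}$ for each register $u$ of a particle outside $S$. These operators satisfy \eqref{eq-H}. For $S\subseteq J\subseteq[m]$, let $A_{S,J}$ be the sum of the $H_{S,u}$ over the registers of the particles in $J\setminus S$. Then $0\le A_{S,J}\le kM$, and by construction,
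\begin{equation}\label{eq-domination}
\Pi_S\Pi_{S'}\Pi_S\le\Lambda\bigl(M^jA_{S,J}+n^{-1}\bigr)\qquad(S'\subseteq J,\ S'\ne S).
\end{equation}

\medskip\noindent\textbf{Step 2: almost orthogonal operators.}
Put $s=\lceil\Lambda\rceil M^{3j+2}$ and
\[
N_{S,J}=\Bigl(1-\frac{A_{S,J}}{kM}\Bigr)^s\,\Pi_S.
\]
This is a self-adjoint contraction supported on the range of $\Pi_S$. Since $t(1-t)^{2s}\le1/s$ on $[0,1]$, \eqref{eq-domination} gives, for distinct $S,S'\subseteq J$,
\[
\|N_{S',J}N_{S,J}\|^2\le\|\Pi_{S'}N_{S,J}\|^2\le\Lambda\Bigl(\frac{kM^{j+1}}s+\frac1n\Bigr)=o(M^{-2j}).
\]
The operator $\sum_{S\subseteq J}N_{S,J}^2$ has the same norm as the block matrix $(N_{S,J}N_{S',J})_{S,S'\subseteq J}$. Therefore, for every unit vector $\psi$ and every $J$,
\begin{equation}\label{eq-bessel}
\sum_{S\subseteq J}\|N_{S,J}\psi\|^2\le1+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: a random set of particles.}
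Let $J$ contain each particle independently with probability $z\in[\frac12,1]$, and set
\[
f_S(z)=\bE[N_{S,J}\psi\mid S\subseteq J].
\]
Average \eqref{eq-bessel} over $J$ and use Jensen's inequality. Since $\bP(S\subseteq J)=z^j\ge2^{-j}$,
\begin{equation}\label{eq-half}
\sum_S\|f_S(z)\|^2\le2^j+o(1)\qquad(\tfrac12\le z\le1).
\end{equation}

Expand $N_{S,[m]}$ as a noncommutative polynomial in the $H_{S,u}$, and let $\Delta_{S,\cT}$ be the sum of the terms whose set of registers is exactly $\cT$. Then $\Delta_{S,\emptyset}=\Pi_S$. The operator $N_{S,J}$ is the sum of those $\Delta_{S,\cT}$ for which all registers of $\cT$ belong to particles of $J$. Thus
\[
f_S(z)=\sum_\cT z^{b(\cT)}\Delta_{S,\cT}\psi,
\]
where $b(\cT)\le|\cT|$ is the number of particles meeting $\cT$.

The operator $N_{S,[m]}$ is a convex combination of products of at most $s$ factors $1-H_{S,u}$. By Lemma~\ref{Lem-support} with $\cK=\cK_S$, and by \eqref{eq-dim},
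\[
\sum_{|\cT|>K}\|\Delta_{S,\cT}\|\le\Lambda n^K\sum_{i>K}\Bigl(\frac{kMs^2}n\Bigr)^i=n^{-1+o(1)}.
\]
Discarding these terms turns $f_S$ into a polynomial $\tilde f_S$ of degree at most $K$, with $\tilde f_S(0)=\Pi_S\psi$. The error is negligible even after summation over $S$, so \eqref{eq-half} also holds for the $\tilde f_S$.

\medskip\noindent\textbf{Step 4: extrapolation.}
A polynomial $f$ of degree at most $K$ with values in a Hilbert space satisfies
\[
\|f(0)\|\le(3+\sqrt8)^K\max_{1/2\le z\le1}\|f(z)\|\le6^K\max_{1/2\le z\le1}\|f(z)\|.
\]
This is Chebyshev's extremal inequality, applied to $\operatorname{Re}\langle f(0),f(z)\rangle$. Taking $f=\bigoplus_S\tilde f_S$ gives $\sum_S\|\Pi_S\psi\|^2\le36^K2^j+o(1)$.
\end{proof}

\section{Upper bound for a homogeneous chaos}\label{sec:chaos}

The following inequality bounds each chaos component by test vectors of the same degree, with a constant independent of $n$. It plays the role of the operator-valued Haagerup inequality \cite{Haagerup,Buchholz} in the free setting.

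\begin{proposition}\label{Prop-chaos}
For $Y\in\cW_n(K,\ell,R)$ and $0\le d\le\ell$,
\[
\|\sQ_d[Y]\|_{L^2}\le36^K\,4^d\,\|Y^{[d]}\|+o(1)\le36^K\,4^d\,\|Y\|_{L^2}+o(1).
\]
\end{proposition}

\begin{proof}
The second inequality follows from Lemma~\ref{Lem-lower}. To prove the first, fix $i+j=d$.

\medskip\noindent\textbf{Step 1: the kernel is an average of chains.}
In \eqref{eq-kernel}, distribute the $d$ derivatives among the letters of each word. A letter $F$ receiving a derivative from $\bb$ becomes $V_F$, which absorbs the corresponding particle. A letter receiving a derivative from $\ba$ becomes the contraction $\sum_aF(e_a)\otimes e_a$, whose new particle is carried unchanged to the output. Each remaining letter is $|g|$ times a contraction.

Since the moments of $|g|$ are bounded, it follows that $Y_{ij}=R'\int V\,d\omega(V)$. Here $1\le R'=O(1)$, and $\omega$ is a probability measure on absorption chains of length $j$. By convexity,
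\[
Y_{ij}^*Y_{ij}\le R'^2\,\Theta,\qquad\Theta=\int V^*V\,d\omega(V).
\]
The same applies to $Y_{ij}^*=(Y^*)_{ji}$, with chains of length $i$.

\medskip\noindent\textbf{Step 2: removing the binomial factors.}
Put $\theta=M^{-d-1}$. Let $\Pi$ and $\Pi'$ be the spectral projections of $Y_{ij}^*Y_{ij}$ and $Y_{ij}Y_{ij}^*$ for the interval $[\theta,\infty)$. They commute with permutations of the particles, and they satisfy the hypothesis of Proposition~\ref{Prop-count} with $\Lambda=O(1/\theta)$. The singular value decomposition gives $\|Y_{ij}-\Pi'Y_{ij}\Pi\|\le\sqrt\theta$.

Let $\psi,\phi$ be unit vectors in chaoses of orders $m,m'\le M$. By symmetry of $\psi$,
\[
\binom mj\|(\Pi\otimes1)\psi\|^2=\sum_S\langle\psi,\Pi_S\psi\rangle\le36^K2^j+o(1),
\]
and similarly for $\phi$ and $\Pi'$. Hence \eqref{eq-normal} yields
\[
|\langle\phi,\widetilde Y_{ij}\psi\rangle|\le36^K2^{d/2}\|Y_{ij}\|+o(1)+M^{d/2}\sqrt\theta,
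\]
and the last term equals $M^{-1/2}$. As $\widetilde Y_{ij}$ shifts the order by the fixed amount $i-j$, this bounds its compression to all polynomials of degree at most $M$. Summing over $i+j=d$,
\begin{equation}\label{eq-level-M}
\|\sQ_d[Y]^{[M]}\|\le36^K2^{d/2}\sum_{i+j=d}\|Y_{ij}\|+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: bounding the kernels.}
Write $g=(g'+g'')/\sqrt2$ with $g',g''$ independent standard Gaussian vectors. Regard unit vectors $\psi\in\bC^{D'}\otimes\Sym^j\cE$ and $\phi\in\bC^D\otimes\Sym^i\cE$ as chaoses in $g'$ and $g''$, respectively. Gaussian integration by parts gives
\[
\bE\langle\phi(g''),Y(g)\psi(g')\rangle=2^{-d/2}\langle\phi,Y_{ij}\psi\rangle.
\]
The vector $g'-g''$ is independent of $g$. Conditionally on it, $\phi(g'')$ and $\psi(g')$ are polynomials in $g$ of degree at most $d$. By Cauchy--Schwarz, the left-hand side has modulus at most $\|Y^{[d]}\|$. Thus $\|Y_{ij}\|\le2^{d/2}\|Y^{[d]}\|$.

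Insert this in \eqref{eq-level-M} and use $(d+1)2^d\le4^d$. Finally, apply \eqref{eq-moment} to $\sQ_d[Y]$ with $p=M$ and $h=\lfloor M/\ell\rfloor$. The dimension factor is at most $n^{K/2h}=1+o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{Thm-Gauss}}\label{sec:proof-Gauss}

Throughout this section, put $B=2\cdot36^K$.

\subsection{Analytic continuation of the semigroup}

\begin{lemma}\label{Lem-discs}
Fix $\rho\in[0,1)$. For $Z\in\cW_n(K,\ell',R')$,
\[
\max_{|z-\rho|\le(1-\rho)/8}\|T_zZ\|_{L^2}\le B\,\|Z\|_{L^2}+o(1).
\]
\end{lemma}

\begin{proof}
Write $g=\sqrt\rho\,g'+\sqrt{1-\rho}\,g''$, and view $Z(g)$ as a function $\widetilde Z(g',g'')$. Let $\sQ_d''$ be the chaos projection in $g''$, with $g'$ held fixed. By \eqref{eq-freeze}, Proposition~\ref{Prop-chaos} applies to $\widetilde Z(g',\cdot)$. By homogeneity, its error term is $o(1)(1+|g'|)^{\ell'}$, where the $o(1)$ does not depend on $g'$. Integrating over $g'$ gives
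\begin{equation}\label{eq-conditional}
\|\sQ_d''[\widetilde Z]\|_{L^2}\le36^K4^d\|Z\|_{L^2}+o(1).
\end{equation}

We claim that
\begin{equation}\label{eq-taylor}
T_{\rho+\tau(1-\rho)}Z(g)=\sum_{d\le\ell'}\tau^d\,\bE\bigl[\sQ_d''[\widetilde Z]\bigm|g\bigr]\qquad(\tau\in\bC).
\end{equation}
For $\tau\in[0,1]$, take a third independent copy $g'''$ and put
\[
\hat g=\sqrt\rho\,g'+\sqrt{1-\rho}\,\bigl(\tau g''+\sqrt{1-\tau^2}\,g'''\bigr).
\]
Mehler's formula in the variable $g''$ shows that the right-hand side of \eqref{eq-taylor} is $\bE[Z(\hat g)\mid g]$. The covariance of $g$ and $\hat g$ is $(\rho+\tau(1-\rho))I$, so this equals the left-hand side. Both sides are polynomials in $\tau$, which proves the claim.

Conditional expectation contracts $\|\cdot\|_{L^2}$. For $|\tau|\le1/8$, the lemma follows by summing \eqref{eq-conditional} in \eqref{eq-taylor}.
\end{proof}

\begin{lemma}\label{Lem-propagation}
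Fix $0<\delta\le1$ and an integer $a\ge0$, and put $\rho_a=1-(31/32)^a$. Suppose that $Z\in\cW_n(K,\ell',R')$ satisfies $\|Z\|_{L^2}\le1+o(1)$ and $\|Z^{[\ell']}\|\le\delta$. Then
\[
\|T_{\rho_a}Z\|_{L^2}\le B\,\delta^{2^{-a}}+o(1).
\]
\end{lemma}

\begin{proof}
We prove by induction on $a$ that the bound holds for $T_zZ$ on the disc $|z-\rho_a|\le(1-\rho_a)/32$. For $a=0$, Proposition~\ref{Prop-chaos} gives $\|\sQ_d[Z]\|_{L^2}\le36^K4^d\delta+o(1)$ for all $d\le\ell'$, and we sum the geometric series.

Assume the bound for $a$. The map $z\mapsto T_zZ$ is a polynomial with values in a normed space, so Hadamard's three circles theorem applies to it. Use the circles centered at $\rho_a$ with radii $(1-\rho_a)/32$, $(1-\rho_a)/16$ and $(1-\rho_a)/8$. On the largest one, Lemma~\ref{Lem-discs} gives the bound $B+o(1)$. We obtain $B\delta^{2^{-a-1}}+o(1)$ on the middle disc. Since $\rho_{a+1}-\rho_a=(1-\rho_a)/32$, that disc contains the one required for $a+1$.
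\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Gauss}]
Only the upper bound remains. If it fails, there is a sequence of self-adjoint $Y\in\cW_n(K,\ell,R)$, indexed by a subsequence of $n$, for which $\bE\lmax(Y)-\lambda_p(Y)-\eps\,\bE\|Y\|$ is bounded below by a positive constant. By Lemma~\ref{Lem-lower}, $\bE\|Y\|$ stays away from zero. Passing to a further subsequence and rescaling, we may assume that
\begin{equation}\label{eq-contradiction}
\bE\|Y\|\to1,\qquad\bE\lmax(Y)\to\lambda\in[-1,1],\qquad\lambda_p(Y)\le\lambda-\eps.
\end{equation}

\medskip\noindent\textbf{Step 1: the parameters.}
Let $a$ be the least integer with $1-\rho_a\le\eps^2/(192\ell^2)$. Then $1-\rho_a\ge\eps^2/(200\ell^2)$. Since $(31/32)^{22}<1/2$,
\[
2^a\le(1-\rho_a)^{-22}\le(200\ell^2/\eps^2)^{22}.
\]
Put
\[
q=\bigl\lceil128\cdot2^a\eps^{-2}\log(4B)\bigr\rceil,\qquad\delta=e^{-q\eps^2/128}.
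\]
Then $B\delta^{2^{-a}}\le1/4$, and in particular $\delta\le1/4$. As $\log(4B)\le6K$, a suitable absolute constant $C_0$ ensures that $p\ge2q\ell$.

\medskip\noindent\textbf{Step 2: a spectral cutoff.}
For $t\in[-2,2]$, let $h(t)$ be the probability that a binomial variable with parameters $q$ and $(t+2)/4$ is at least $q(\lambda+2-3\eps/4)/4$. This is a polynomial of degree at most $q$, with $0\le h\le1$ on $[-2,2]$. Hoeffding's inequality gives
\[
h\le\delta\ \text{ on }[-2,\lambda-\eps],\qquad h\ge1-\delta\ \text{ on }[\lambda-\eps/2,2].
\]
Let $Z=h(Y)$. It belongs to $\cW_n(K,q\ell,R')$ for some $R'$ independent of $n$. The event $\|Y(g)\|>2$ has exponentially small probability, and all moments of $\|Z(g)\|$ are bounded. Hence $\|Z\|_{L^2}\le1+o(1)$.

On polynomials of degree at most $q\ell$, the operator $Z$ agrees with $h(Y^{[p]})$, because $p\ge2q\ell$. By \eqref{eq-contradiction} and Lemma~\ref{Lem-lower}, the spectrum of $Y^{[p]}$ lies in $[-2,\lambda-\eps]$ for large $n$. Thus $\|Z^{[q\ell]}\|\le\delta$, and Lemma~\ref{Lem-propagation} yields
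\begin{equation}\label{eq-small}
\|T_{\rho_a}Z\|_{L^2}\le\tfrac14+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: stability of the top eigenvector.}
Let $g'$ be an independent copy of $g$, and put $g_\theta=\cos\theta\,g+\sin\theta\,g'$. The map $\theta\mapsto Y(g_\theta)$ is a trigonometric polynomial of degree at most $\ell$, with constant norm $\|Y\|_{L^2}=1+o(1)$. Bernstein's inequality for trigonometric polynomials, applied after composing with a linear functional, gives
\[
\bigl(\bE\|Y(g_\theta)-Y(g)\|^2\bigr)^{1/2}\le\ell\theta\,(1+o(1))\qquad(\theta\ge0).
\]
Choose $\theta\in[0,\pi/2]$ with $\cos\theta=\rho_a$. The choice of $a$ and the inequality $1-\cos t\ge t^2/3$ on $[0,1]$ imply $\theta\le\eps/(8\ell)$.

Let $\xi=\xi(g)$ be a measurable unit eigenvector for $\lmax(Y(g))$. Outside an event of exponentially small probability, $\lmax(Y(g))\ge\lambda-\eps/4$ and $\|Y(g_\theta)\|\le2$. We have
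\[
\|(Y(g_\theta)-\lmax(Y(g)))\xi\|\le\|Y(g_\theta)-Y(g)\|.
\]
By Chebyshev's inequality, the spectral measure of $Y(g_\theta)$ at $\xi$ gives expected mass at most $16\ell^2\theta^2/\eps^2+o(1)\le\frac14+o(1)$ to $(-\infty,\lambda-\eps/2)$. Using Mehler's formula, we conclude that
\[
\|T_{\rho_a}Z\|_{L^2}\ge\bE\langle\xi,Z(g_\theta)\xi\rangle\ge\tfrac34(1-\delta)-o(1)\ge\tfrac9{16}-o(1).
\]
This contradicts \eqref{eq-small}.
\end{proof}

\section{Proof of Theorem~\ref{Thm-Haar}}\label{sec:proof-Haar}

Let $G_1,\ldots,G_r$ be independent normalized complex Ginibre matrices of sizes $n^{k_\nu}$, and realize $U_\nu$ through the polar decomposition $G_\nu=U_\nu|G_\nu|$. The unitaries are independent of the $|G_\nu|$, and the law of $|G_\nu|$ is invariant under unitary conjugation. The event $\cG=\{\max_\nu\|G_\nu\|\le3\}$ has probability at least $1-e^{-cn}$.

Because $G_\nu$ has small singular values, we do not try to approximate $U_\nu$ in norm. We construct instead a Gaussian polynomial $Y^-$ that lies below $Y(U)$ and has almost the same top eigenvalue. Let $\tau,\eta>0$ be parameters to be chosen.

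\medskip\noindent\textbf{Step 1: contractions close to the letters.}
The limiting singular value distribution of $G_\nu$ is the quarter-circle law, which has no atom at zero. We can therefore choose a real polynomial $\pi$, depending only on $\eta$, such that $\varphi(t)=t\pi(t^2)$ takes values in $[0,1]$ on $[0,3]$ and, for large $n$,
\[
\bE\bigl[1_\cG\,\tr\,(1-\varphi(|G_\nu|))^2\bigr]\le\eta^2.
\]
Here $\tr$ is the normalized trace. Put $U_\nu'=G_\nu\pi(G_\nu^*G_\nu)=U_\nu\varphi(|G_\nu|)$. For a letter $L\in\{U_\nu,U_\nu^*,\overline{U_\nu},U_\nu^{\mathsf T}\}$, let $L'$ be the same expression in $U_\nu'$. Then $L'=L\Xi$, where $\Xi$ is respectively
\[
\varphi(|G_\nu|),\qquad U_\nu\varphi(|G_\nu|)U_\nu^*,\qquad\overline{\varphi(|G_\nu|)},\qquad\overline{U_\nu\varphi(|G_\nu|)U_\nu^*}.
\]
On $\cG$ we have $0\le\Xi\le1$ and $\Xi^2=L'^*L'$, so that
\begin{equation}\label{eq-defect}
(1-\Xi)^2\le1-L'^*L'\le2(1-\Xi).
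\end{equation}
By conjugation invariance, $\bE[1_\cG(1-\Xi)^2\mid U]$ is a scalar at most $\eta^2$. Thus any vector $\zeta$ of norm at most one depending only on $U$ satisfies
\begin{equation}\label{eq-average}
\bE\bigl[1_\cG\|((1-\Xi)\otimes1)\zeta\|\bigr]\le\eta.
\end{equation}

\medskip\noindent\textbf{Step 2: a polynomial minorant.}
For a word $W=C_0L_1C_1\cdots L_jC_j$, put $W_i=C_iL_{i+1}\cdots L_jC_j$. Primes indicate that every letter $L$ is replaced by $L'$, and $\Xi_i$ corresponds to $L_i$. On $\cG$, telescoping in the two possible directions gives
\begin{equation}\label{eq-telescope}
\|(W-W')\xi\|\le\sum_i\|(1-\Xi_i)W_i'\xi\|,\qquad
\|(W-W')\xi\|\le\sum_i\|(1-\Xi_i)W_i\xi\|.
\end{equation}
For $Y=\sum_\alpha c_\alpha W_\alpha$, define
\[
Y^-=\operatorname{Re}\sum_\alpha c_\alpha W_\alpha'-\sum_\alpha|c_\alpha|\sum_i\Bigl(\tau+\tau^{-1}\,W_{\alpha,i}'^{\,*}\,(1-L_{\alpha,i}'^{\,*}L_{\alpha,i}')\,W_{\alpha,i}'\Bigr).
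\]
This is a self-adjoint element of $\cW_n(K,\ell^-,R^-)$, in $2r$ real Gaussian tensors, with $\ell^-$ and $R^-$ depending only on $\ell,R,\tau,\eta$. The first bound in \eqref{eq-telescope}, the first inequality in \eqref{eq-defect}, and $t\le\tau+t^2/\tau$ show that on $\cG$,
\begin{equation}\label{eq-minorant}
Y^-\le Y(U),\qquad\|Y^-\|\le b:=R(1+\ell\tau+\ell/\tau).
\end{equation}

\medskip\noindent\textbf{Step 3: the top eigenvalue of the minorant.}
Let $\xi=\xi(U)$ be a measurable unit top eigenvector of $Y(U)$. By \eqref{eq-average} and the second bound in \eqref{eq-telescope}, both $1_\cG\|(W-W')\xi\|$ and $1_\cG\|(W_i-W_i')\xi\|$ have expectation at most $\ell\eta$. By \eqref{eq-defect}, on $\cG$,
\[
\langle W_i'\xi,(1-L_i'^*L_i')W_i'\xi\rangle\le2\|(1-\Xi_i)W_i\xi\|+2\|(W_i-W_i')\xi\|,
\]
and the right-hand side has expectation at most $2(\ell+1)\eta$ on that event. Testing $Y^-$ against $\xi$ gives
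\[
\bE\lmax(Y^-)\ge\bE\lmax(Y(U))-R\ell\bigl(\eta+\tau+2(\ell+1)\eta/\tau\bigr)-o(1).
\]
Choose first $\tau$ and then $\eta$, in terms of $\ell,R,\eps$, so that the loss is at most $\eps/2$.

\medskip\noindent\textbf{Step 4: returning to the unitary group.}
Apply Theorem~\ref{Thm-Gauss} to $Y^-$ with accuracy $\min(1,\eps/2b)$. For $p\ge C(\ell,R,\eps)K$, it gives
\begin{equation}\label{eq-minus-1}
\bE\lmax(Y(U))\le\lambda_p(Y^-)+\eps+o(1).
\end{equation}
Let $\psi$ be a unit Gaussian test vector of degree at most $p$ attaining $\lambda_p(Y^-)$. By \eqref{eq-hyper} and H\"older's inequality, the complement of $\cG$ contributes $o(1)$ to the quadratic forms of $Y^-$ and $Y(U)$ at $\psi$. Hence \eqref{eq-minorant} gives $\lambda_p(Y^-)\le\bE\langle\psi,Y(U)\psi\rangle+o(1)$.

Conditionally on the $|G_\nu|$, the tuple $U$ is Haar distributed, and $\psi$ is a polynomial of degree at most $p$ in the entries of the $U_\nu$ and $\overline{U_\nu}$. Therefore
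\begin{equation}\label{eq-minus-2}
\lambda_p(Y^-)\le\lambda_p(Y)+o(1).
\end{equation}
Together with \eqref{eq-minus-1} and Lemma~\ref{Lem-lower}, this proves Theorem~\ref{Thm-Haar}.\qed

\section{Proof of the corollaries}\label{sec:proof-coro}

\begin{proof}[Proof of Corollary~\ref{Coro-spectrum}]
The self-adjoint dilation $\widehat Y=\bigl(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\bigr)$ belongs to the class with parameters $K+1,\ell,2R$. It satisfies $\lmax(\widehat Y)=\|Y\|$ and $\lambda_p(\widehat Y)=\|Y^{[p]}\|$. The first assertion follows from the two theorems and the concentration in Lemma~\ref{Lem-lower}.

For the second, note that
\[
\lmax(-(Y-t)^2)=-\operatorname{dist}(t,\operatorname{sp}Y)^2,\qquad
\lambda_p(-(Y-t)^2)=-\min_\psi\|(Y-t)\psi\|_2^2.
\]
Apply the theorems for $t$ in a finite net of $\mathcal I$. The two functions being compared are $1$-Lipschitz in $t$, so the estimate extends to $\mathcal I$.
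\end{proof}

\begin{proof}[Proof of Corollary~\ref{Coro-traces}]
Consider first a polynomial $Y$ in $A$ and Ginibre matrices. Regard the polynomials of degree at most $p+\deg Y$ as a subspace of
\[
\bigoplus_{m\le p+\deg Y}(\bC^n)^{\otimes K}\otimes\cE^{\otimes m},
\]
which is a direct sum of a fixed number of tensor powers of $\bC^n$. The projection $\mathsf S$ onto the symmetric tensors of order at most $p$ is a block matrix of combinations of leg permutations.

By Section~\ref{sec:fock}, the annihilation part of a letter $F(g)$ is $\sqrt m\,V_F$ composed with a symmetrizer, and its creation part is the adjoint of such an operator. Each $V_F$ is a power of $n^{-1/2}$ times a diagram. Hence $Y^{[p]}$, extended by zero, is a diagram matrix. For a sufficiently large constant $b'$, the diagram matrix $\mathcal D_n=Y^{[p]}-b'(1-\mathsf S)$ has largest eigenvalue $\lambda_p(Y)$. The estimate follows from Theorem~\ref{Thm-Gauss} and Lemma~\ref{Lem-lower}.

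For Haar unitaries, apply the same construction to the polynomial $Y^-$ of Section~\ref{sec:proof-Haar}. Its formal expression in $A$ and the Ginibre matrices does not depend on $n$. By \eqref{eq-minus-1}, \eqref{eq-minus-2} and Lemma~\ref{Lem-lower}, $\lambda_p(Y^-)$ approximates $\bE\lmax(P)$ to any prescribed accuracy.

For the last assertion, apply the estimate to $P^*P$, use the Borel--Cantelli lemma, and let $\eps$ tend to zero.
\end{proof}

\section{Application to the critical regime}\label{sec:application}

\subsection{Entangled coefficients}

Return to \eqref{eq-model}, with $n=n_1$ and $n_2\le n_1^{K-1}$. The critical regime is the case $K=2$. By Corollary~\ref{Coro-spectrum}, for every $P$ and $\eps$ there is a $p$ such that
\[
\bigl|\,\|Y\|-\|Y^{[p]}\|\,\bigr|\le\eps
\]
with probability at least $1-e^{-cn_1}$, for large $n_1$ and every choice of the contractions $A_i$. The matrix $Y^{[p]}$ is computed by the Weingarten formula from integrals of degree at most $2p+\deg P$. Thus the terms of order one found in \cite{CY} at $n_2=n_1$ do not have to be summed to an order growing with the dimension. A bounded number of them determines the norm to any given accuracy.

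In general they cannot be discarded. The matrix \eqref{eq-flip} equals $G\otimes I+I\otimes G$, so its norm is $2\|G\|\to4$. Replace $G$ by a semicircular element $\mathsf s$ free from $M_n(\bC)$. Then $S=\mathsf s\otimes I+\Sigma(\mathsf s\otimes I)\Sigma$ is semicircular over $M_n(\bC)\otimes M_n(\bC)$. Since $(\tr\otimes\id)(\Sigma)=n^{-1}I$, its variance is $2+2\Sigma/n$. The norm of an operator-valued semicircular element is at most twice the square root of the norm of its variance. Hence $\|S\|\le2\sqrt{2+2/n}$.

\subsection{Optimality}

\begin{proposition}\label{Prop-sharp}
For all $n$ and $K$ there is a self-adjoint $Y\in\cW_n(K,1,2)$, in two Gaussian tensors of order two, such that $\lmax(Y)$ is the largest eigenvalue of an $n\times n$ GUE matrix and
\[
\lambda_p(Y)\le2\sqrt{p\,(1/K+1/n)}\qquad\text{for all }p.
\]
Consequently, the degree in Theorem~\ref{Thm-Gauss} must grow at least linearly in $K$. If $K=K_n\to\infty$, however slowly, then $\lambda_p(Y)\to0$ for every fixed $p$, while $\lmax(Y)\to2$.
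\end{proposition}

\begin{proof}
Let $G^{(u)}$ be one GUE matrix $G$ acting on the $u$-th leg of $(\bC^n)^{\otimes K}$, and put $Y=K^{-1}\sum_uG^{(u)}$. Then $\lmax(Y)=\lmax(G)$. Since $\bE G^2=I$ and $\bE\,G\otimes G=\Sigma/n$, we have $\|\bE Y^2\|\le1/K+1/n$.

Write $Y=\sum_ag_aB_a$. On the $m$-th chaos, the annihilation part $\sum_aB_a\otimes c_a$ has norm at most $\sqrt m\,\|\sum_aB_a^2\|^{1/2}=\sqrt m\,\|\bE Y^2\|^{1/2}$. The operator $Y^{[p]}$ is the sum of this part and its adjoint on chaoses of order at most $p$.
\end{proof}

\subsection{Relation to earlier work}

For entangled coefficients, Collins, Guionnet and Parraud \cite{CGP} compare smooth trace statistics of GUE models with the free model, with an error of order $n_2^2/n_1^2$. Collins and Yuan \cite{CY} compare expected words in operator norm. The intrinsic freeness inequalities \cite{BBvH,BKNPW} are sharp when a covariance parameter is small compared with a power of $1/\log D$; for $G\otimes I_{n_2}$ this parameter is of order $(n_2/n_1)^{1/2}$. All these comparisons with the free model need $n_2\ll n_1$, and \eqref{eq-flip} shows that this restriction is necessary.

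Much larger coefficient dimensions are known when the coefficients act on a separate tensor factor \cite{BC,CGV}, and Proposition~\ref{Prop-sharp} shows that entangled coefficients behave differently. Non-free strong limits are known for particular symmetric models: Hayes' model \cite{BelCap,BC}, tensor GUE models \cite{CGV}, and the norm of a single directed Kikuchi matrix \cite{Kikuchi}. We are not aware of an earlier result determining norms for arbitrary coefficients with $n_2\ge n_1$.

Some ingredients have further relatives. Lemma~\ref{Lem-support} is a form of monogamy of entanglement \cite{CKW}. The description of a random matrix by particles entangled with the matrix indices resembles the path-recording oracle of Ma and Huang \cite{MH}. The extrapolation in Proposition~\ref{Prop-count} is in the spirit of the polynomial method \cite{CGV}, with the density of a random set as the variable. Khintchine inequalities for graph-independent semicircular elements \cite{CMi,OTY} also exploit a bound on the number of simultaneous annihilations.

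Our results do not give a closed formula for the limiting norm, which depends on the coefficients through their diagrams, and they give no rate of convergence in $n$. The optimal dependence of $p$ on $\eps$ remains to be found.

\end{document}
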